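\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\com}{\mathbb{C}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\Mbar}{\overline{M}}

\begin{document}

\title[Tautological classes of handlebody and Torelli groups]
{Vanishing of tautological classes on handlebody and Torelli groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On the handlebody and Torelli groups of a genus $g$ surface with a
fixed disk, all polynomials in the $\kappa$ classes are shown to
vanish in cohomological degree above $g-2$. This is half of
Looijenga's bound. For the closed surface, the vanishing holds above
degree $\frac43(g-2)$, and $\kappa_{2k}$ is nonzero on the handlebody
group whenever $4k\le g-2$. The vanishing comes from two explicit
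bases of the polynomials in the even $\kappa$ classes. Both are
extracted from the Faber--Zagier series by a total positivity argument.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Tautological classes}
Let $\Sigma_g$ be a closed oriented surface of genus $g\ge 2$. Let
$\Gamma_g$ be its mapping class group, and let $\Gamma_g^1$ be the
mapping class group relative to an embedded disk. All cohomology and
Chow groups have $\Q$-coefficients. For a bundle $\pi$ with fiber
$\Sigma_g$ and vertical cotangent line $\omega_\pi$, let
$$\kappa_i=\pi_*\big(c_1(\omega_\pi)^{i+1}\big).$$
For a subgroup $G$ of $\Gamma_g$ or $\Gamma_g^1$, the
{\em tautological ring} $R^*(G)$ is the subring of $H^*(G)$ generated
by the $\kappa$ classes, graded so that $R^d(G)\subset H^{2d}(G)$.
The corresponding subring of the Chow ring of the moduli space of
curves is denoted by $R^*(M_g)$.

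Two classical subgroups of $\Gamma_g$ are the Torelli group, which
acts trivially on $H^1(\Sigma_g)$, and the handlebody group $\Hb_g$,
whose elements extend over a fixed handlebody bounded by $\Sigma_g$.
The odd $\kappa$ classes vanish on both \cite{GT,Mo1,Mu}. How far do
the even $\kappa$ classes and their products survive?

Homological stability for handlebody groups \cite{HW} reaches
cohomological degree about $g/2$. At the other end, Looijenga's
theorem \cite{L},
$$R^d(M_g)=0 \ \ \text{for}\ \ d>g-2,$$
gives vanishing above cohomological degree $2g-4$ for every subgroup.
For the full group the bound is sharp \cite{F}. We know of no better
bound in the literature for the handlebody or Torelli groups.

\subsection{The Hodge ideal}
In any of the tautological rings, let $I$ be the ideal generated by
$\kappa_1,\kappa_3,\kappa_5,\ldots$. By Mumford's formula \cite{Mu}
for the Hodge bundle $\mathbb{E}$,
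\begin{equation}\label{mum}
\text{ch}_{2i-1}(\mathbb{E})=\frac{B_{2i}}{(2i)!}\,\kappa_{2i-1},
\qquad \text{ch}_{2i}(\mathbb{E})=0 \qquad (i\ge 1),
\end{equation}
the ideal $I$ is also generated by $\lambda_1,\ldots,\lambda_g$.
The quotient $R^*/I$ is concentrated in even degrees $d=2k$.

For a partition $\mu$, let $\ell(\mu)$ be the number of parts, and
let $\nu(\mu)$ be the number of parts congruent to $2$ mod $3$.

\begin{theorem}\label{disk}
For $g\ge 2$ and $k\ge 1$, the dimension of $R^*(\Gamma_g^1)/I$ in
degree $2k$ is at most the number of partitions $\mu$ of $k$ with
$$4k+2\ell(\mu)+\nu(\mu)\le g.$$
In particular, $R^d(\Gamma_g^1)\subset I$ for $2d>g-2$.
\end{theorem}

\begin{theorem}\label{closed}
For $g\ge 2$ and $3d>2(g-2)$, we have $R^d(M_g)\subset I$.
\end{theorem}

The geometric input is the set of Faber--Zagier relations, proved by
Pandharipande and Pixton \cite{PP} by virtual localization on the
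moduli space of stable quotients. Our task is to show that enough of
these relations remain independent after the odd $\kappa$ classes are
set to zero. The question is reduced to the nonvanishing of certain
minors of a single Hankel matrix, which is totally positive.

The closest earlier results are the generation of the tautological
ring of $M_g$ by $\kappa_1,\ldots,\kappa_{\lfloor g/3\rfloor}$, due to
Morita \cite{Mo2} and Ionel \cite{I}, and the bound of Pandharipande,
Pixton, and Zvonkine \cite{PPZ} for $\dim R^d(M_g)$ by the number of
partitions of $d$ with at most $g-1-d$ parts. The plan of assigning
one relation to each partition is taken from \cite{PPZ}.

\subsection{Consequences}
A subgroup of $\Gamma_g$ or $\Gamma_g^1$ will be called
{\em Lagrangian} if it preserves a Lagrangian subspace of
$H^1(\Sigma_g,\R)$. The Torelli and handlebody groups, with or without
a fixed disk, are Lagrangian. So is the group of mapping classes which
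extend over any given compact oriented $3$-manifold with boundary
$\Sigma_g$.

\begin{theorem}\label{lag}
Let $G$ be a Lagrangian subgroup.
\begin{enumerate}
\item[(i)] If $G\subset\Gamma_g^1$, every tautological class of
cohomological degree greater than $g-2$ vanishes on $G$.
\item[(ii)] If $G\subset\Gamma_g$, every tautological class of
cohomological degree greater than $\frac43(g-2)$ vanishes on $G$.
\end{enumerate}
\end{theorem}

In the other direction, the even classes survive on $\Hb_g$ well past
the stable range.

\begin{theorem}\label{nonzero}
For $k\ge 1$ and $4k\le g-2$, we have $\kappa_{2k}\ne0\in H^{4k}(\Hb_g)$.
\end{theorem}

\subsection{The remaining gap}
Let $t(g)$ be the top cohomological degree of $R^*(\Hb_g)$.
Theorems \ref{lag} and \ref{nonzero} give
$$4\left\lfloor \frac{g-2}{4}\right\rfloor\ \le\ t(g)\ \le\
4\left\lfloor \frac{g-2}{3}\right\rfloor .$$
We have not determined $t(g)$ in general. We expect the lower bound to
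be the true value. The loss in Theorem \ref{closed} is caused by the
parity condition in the Faber--Zagier relations, which disappears when
a disk is fixed.

We also do not claim that Theorem \ref{lag}(i) is sharp. In Section
\ref{limit}, we show that the Faber--Zagier relations cannot improve
its slope.

\section{Faber--Zagier relations}

\subsection{The series}\label{series}
Let
$$A(z)=\sum_{n\ge0}\frac{(6n)!}{(3n)!\,(2n)!}\,z^n,\qquad
B(z)=\sum_{n\ge0}\frac{(6n)!}{(3n)!\,(2n)!}\,\frac{6n+1}{6n-1}\,z^n .$$
Let $p_1,p_3,p_4,p_6,p_7,\ldots$ be variables indexed by the positive
integers not congruent to $2$ mod $3$. The variable $p_i$ has
{\em weight} $i$, and the weight of a monomial $p^\sigma$ is denoted
by $|\sigma|$. Let
\begin{equation}\label{TT}
T=(1+p_3z+p_6z^2+\cdots)\,A+(p_1+p_4z+p_7z^2+\cdots)\,B .
\end{equation}
So the coefficient of $z^aA$ has weight $3a$, and the coefficient of
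$z^aB$ has weight $3a+1$. Let $\mathsf{F}_d(T)$ be the part of degree
$d$ in the $\kappa$ classes of
$$\exp\Big(-\sum_{r\ge1}\kappa_r\,[z^r]\log T\Big).$$
The theorem of Pandharipande and Pixton \cite{PP} states
\begin{equation}\label{FZ}
[p^\sigma]\ T(0)^{2-2g}\,\mathsf{F}_d(T)=0\in R^d(M_g)
\end{equation}
whenever
\begin{equation}\label{cond}
|\sigma|<3d-g+1 \quad\text{and}\quad |\sigma|\equiv d+g+1 \pmod 2 .
\end{equation}
Here $T(0)=1-p_1$, and the factor $T(0)^{2-2g}$ is the contribution of
$\kappa_0=2g-2$.

\begin{lemma}\label{both}
If $|\sigma|<3d-g$, then $[p^\sigma]\,\mathsf{F}_d(T)=0\in R^d(\Gamma_g^1)$.
\end{lemma}

\begin{proof}
Keeping the disk, or replacing it by a torus with one hole, gives
homomorphisms from $\Gamma_g^1$ to $\Gamma_g$ and $\Gamma_{g+1}$. Both
pull $\kappa_i$ back to $\kappa_i$ for $i\ge1$. The inequality in
\eqref{cond} holds in both genera, and the parity condition holds in
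one of them. The resulting relation \eqref{FZ} differs from
$[p^\sigma]\,\mathsf{F}_d(T)$ by a combination of coefficients of
$\mathsf{F}_d(T)$ of smaller weight. These vanish by induction.
\end{proof}

Let $S_k$ be the part of degree $2k$ of the free algebra
$\Q[\kappa_2,\kappa_4,\ldots]$. Its dimension is the number of
partitions of $k$. For any series $T$ with invertible constant term,
let $\mathsf{E}_k(T)$ be obtained from $\mathsf{F}_{2k}(T)$ by setting
the odd $\kappa$ classes to zero. Then $\mathsf{E}_k(T)$ is the part of
degree $2k$ of
$$\exp\Big(\sum_{j\ge1}L_j\,\kappa_{2j}\Big),\qquad
L_j=-[z^{2j}]\log T.$$
Give $L_j$ degree $j$. A linear functional $\phi$ on $S_k$ determines
a polynomial
\begin{equation}\label{Phi}
\Phi(L_1,\ldots,L_k)=\phi(\mathsf{E}_k),
\end{equation}
homogeneous of degree $k$. Up to nonzero factors, the coefficients of
$\Phi$ are the values of $\phi$ on the $\kappa$ monomials. Hence
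$\Phi=0$ only if $\phi=0$.

\subsection{Positivity}
Let $\theta=z\frac{d}{dz}$. The ratio of consecutive coefficients of
$A$ is $12(6n-1)(6n-5)/n$. Comparing coefficients, we find
\begin{equation}\label{ode}
144z\,(6\theta+1)A=A+B=144z\,(6\theta-1)B .
\end{equation}
By \eqref{ode},
$$6\theta\big(A(z)B(-z)\big)=\frac{B(z)B(-z)-A(z)A(-z)}{144z}$$
is an odd series. We recover the known identity
\begin{equation}\label{wr}
A(z)B(-z)+A(-z)B(z)=-2 .
\end{equation}
Define the numbers $m_n$ by
$$\sum_{n\ge0}m_nz^n=1+6\,\frac{\theta A}{A}.$$
Again by \eqref{ode},
\begin{equation}\label{BA}
\frac BA=-1+144\sum_{n\ge0}m_nz^{n+1}.
\end{equation}

\begin{lemma}\label{hankel}
For integers $0\le u_1<\cdots<u_N$ and $0\le v_1<\cdots<v_N$,
$$\det\,(m_{u_i+v_j})>0 .$$
\end{lemma}

\begin{proof}
The argument is classical. Let
$$f(a,b)=\sum_{n\ge 0}\frac{(a)_n(b)_n}{n!}\,x^n,\qquad
\rho(a,b)=\frac{f(a,b+1)}{f(a,b)},$$
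where $(a)_n$ is the rising factorial. From
$f(a,b+1)-f(a,b)=ax\,f(a+1,b+1)$ we obtain Gauss's recursion
$$\rho(a,b)=\frac{1}{1-ax\,\rho(b+1,a)} .$$
For $x=432z$, we have $A=f(\frac56,\frac16)$ and
$(6\theta+1)A=f(\frac56,\frac76)$. Therefore
$$\sum_{n\ge0}m_nz^n=
\cfrac{1}{1-\cfrac{\frac56\,x}{1-\cfrac{\frac76\,x}
{1-\cfrac{\frac{11}6\,x}{1-\cdots}}}}\ .$$
The continued fraction is infinite and has positive coefficients. By
Stieltjes's theorem \cite{St}, there is a positive measure $\eta$ on
$[0,\infty)$ with infinite support such that $m_n=\int\xi^n\,d\eta$.
Expanding the determinant,
$$\det\,(m_{u_i+v_j})=\int_{\xi_1<\cdots<\xi_N}
\det(\xi_i^{u_j})\,\det(\xi_i^{v_j})\ d\eta(\xi_1)\cdots d\eta(\xi_N).$$
Both generalized Vandermonde determinants are nonnegative on the
domain. They are positive where $\xi_1>0$, which is a set of positive
measure.
\end{proof}

\subsection{Triangularity}
Let $s_1,\ldots,s_k$ be variables. Define the {\em height} of
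$s_1^{a_1}\cdots s_k^{a_k}$ to be $\sum_i ia_i$.

\begin{lemma}\label{tri}
Let $L_1(s),\ldots,L_k(s)\in\Q[[s_1,\ldots,s_k]]$. Suppose all leading
principal minors of $(\partial L_j/\partial s_i)$ are nonzero at
$s=0$. If $\Phi$ is a nonzero polynomial of degree at most $k$, with
$\deg L_j=j$, then $\Phi(L(s))$ has a nonzero term of height at
most $k$.
\end{lemma}

\begin{proof}
We construct, for $1\le j\le k$, polynomials
$$N_j=L_j+\big(\text{a polynomial of degree at most $j$ in }
L_1,\ldots,L_{j-1}\big)$$
satisfying
\begin{equation}\label{Nj}
N_j(L(s))=c_js_j+(\text{terms of height}>j),\qquad c_j\ne0 .
\end{equation}
Suppose $N_1,\ldots,N_{j-1}$ have been found. A monomial in these
polynomials is a nonzero multiple of the corresponding monomial in
$s$, plus terms of greater height. Apart from $s_j$, every monomial of
height at most $j$ involves only $s_1,\ldots,s_{j-1}$. We can therefore
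remove all such monomials from $L_j(s)$, in order of increasing height
and starting with the constant term, by subtracting multiples of
monomials in $N_1,\ldots,N_{j-1}$ of degree at most $j$. The result is
$N_j$.

At $s=0$, the Jacobian matrix of $N_1,\ldots,N_j$ with respect to
$s_1,\ldots,s_j$ is triangular with diagonal $c_1,\ldots,c_j$. It
differs from the Jacobian matrix of $L_1,\ldots,L_j$ by a unipotent
factor. Hence $c_1\cdots c_j$ is the $j^{th}$ leading principal minor,
and $c_j\neq0$.

The monomials in $N_1,\ldots,N_k$ of degree at most $k$ form a basis
of the polynomials of degree at most $k$. Write $\Phi$ in this basis,
and let $e\le k$ be the smallest degree which occurs. By \eqref{Nj},
the part of $\Phi(L(s))$ of height $e$ is nonzero.
\end{proof}

\subsection{Two bases}
We use two sequences $h_2,h_3,h_4,\ldots$ of the terms appearing in
\eqref{TT}. For $n\ge0$, they are given by
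\begin{align*}
\text{(I)}\qquad & h_{3n+2}=z^{2n}B,\quad h_{3n+3}=z^{2n+1}B,\quad
h_{3n+4}=z^{2n+2}A,\\
\text{(II)}\qquad & h_{2n+2}=z^{2n+1}B,\quad h_{2n+3}=z^{2n+2}A .
\end{align*}
In either case,
$$T_s=A+\sum_{i=2}^k s_ih_i$$
is a specialization of \eqref{TT}, with each $s_i$ equal to one of the
variables $p$. The weight $w_i$ of $s_i$ is as follows:
\begin{align*}
\text{(I)}\qquad & w_i=2i-3\ \text{ if } i\equiv2 \bmod 3,\quad
w_i=2i-2\ \text{ otherwise},\\
\text{(II)}\qquad & w_i=3i-2\ \text{ if $i$ is even},\quad
w_i=3i-3\ \text{ if $i$ is odd}.
\end{align*}
Both formulas give $w_1=0$. For a partition $\mu$ of $k$, let
$$s^\mu=\prod_{\mu_i\ge2}s_{\mu_i},\qquad w(\mu)=\sum_i w_{\mu_i}.$$
The $s^\mu$ are exactly the monomials in $s_2,\ldots,s_k$ of height at
most $k$, and $w(\mu)$ is the weight of $s^\mu$.

\begin{prop}\label{basis}
For either sequence, the coefficients $[s^\mu]\,\mathsf{E}_k(T_s)$,
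indexed by the partitions $\mu$ of $k$, form a basis of $S_k$.
\end{prop}

\begin{proof}
We introduce the missing variable $s_1$ by rescaling $z$. Let
$$L_j(s)=-[z^{2j}]\log T_s\big((1+s_1)z\big).$$
At $s=0$, the derivative $-\partial L_j/\partial s_i$ equals
$[z^{2j}]\,\theta A/A$ for $i=1$ and $[z^{2j}]\,h_i/A$ for $i\ge2$.
By \eqref{BA},
$$-\frac{\partial L_j}{\partial s_i}(0)=
\begin{cases}
\frac16\,m_{2j} & \text{if } i=1,\\
144\,m_{2j-a-1} & \text{if } h_i=z^aB \text{ and } 2j>a,\\
\delta_{jb} & \text{if } h_i=z^{2b}A .
\end{cases}$$
Up to a nonzero factor, the first line is the case $a=-1$ of the
second.

Consider the leading principal minor of size $n$, with rows indexed by
$j$. The multiples of $A$ among $h_2,\ldots,h_n$ are
$z^2A,\ldots,z^{2r}A$ for some $r\ge0$. In both sequences, the
remaining terms $z^aB$ satisfy $a\le 2r+1$. Expanding along the $r$
columns $\delta_{jb}$ deletes the first $r$ rows. Up to a nonzero
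factor, we are left with
$$\det\,(m_{2j-a-1}),$$
where $r+1\le j\le n$, and $a$ runs through $n-r$ distinct integers
between $-1$ and $2r+1$. Since
$$2j-a-1=2(j-r-1)+(2r+1-a)$$
and both summands are nonnegative, the determinant is nonzero by
Lemma \ref{hankel}.

Now let $\phi$ be a nonzero functional on $S_k$, with polynomial
$\Phi$ as in \eqref{Phi}. By homogeneity,
$$\Phi(L(s))=(1+s_1)^{2k}\,\phi\big(\mathsf{E}_k(T_s)\big).$$
By Lemma \ref{tri}, the left side has a nonzero term of height at most
$k$. Hence so does $\phi(\mathsf{E}_k(T_s))$, and $\phi$ is nonzero on
some $[s^\mu]\,\mathsf{E}_k(T_s)$. These coefficients therefore span
$S_k$, and their number equals $\dim S_k$.
\end{proof}

\subsection{Proof of Theorem \ref{disk}}
Use sequence (I), for which
$$w(\mu)=2k-2\ell(\mu)-\nu(\mu).$$
The space $S_k$ surjects onto the part of $R^*(\Gamma_g^1)/I$ of degree
$2k$. By Lemma \ref{both}, the basis element indexed by $\mu$ maps to
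zero if $w(\mu)<6k-g$. The image is thus spanned by the basis elements
with
$$4k+2\ell(\mu)+\nu(\mu)\le g .$$
Since $\ell(\mu)\ge1$, there are none if $4k>g-2$. For odd $d$, every
$\kappa$ monomial of degree $d$ already lies in $I$. \qed

\subsection{Proof of Theorem \ref{closed}}
We may assume $d=2k$, so the hypothesis is $g\le 3k+1$. Use sequence
(II). For every partition $\mu$ of $k$, the weight $w(\mu)$ is even and
\begin{equation}\label{wII}
w(\mu)\le 3k-2<6k-g .
\end{equation}
Moreover, $T_s(0)=1$.

If $g$ is odd, the conditions \eqref{cond} hold for every $s^\mu$. All
the basis elements of Proposition \ref{basis} then vanish in
$R^*(M_g)/I$, and we are done.

If $g$ is even, we must shift the weight by $1$. Write $T_s=PA+QB$,
where $P$ is even in $z$, $Q$ is odd in $z$, and $P(0)=1$. Consider
$$T=T_s+\epsilon\,P^{-1}B,$$
with $\epsilon$ of weight $1$. The coefficient of $z^a$ in $P^{-1}$ is
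homogeneous of weight $3a$. So $T$ is obtained from \eqref{TT} by a
substitution which preserves weights. The conditions \eqref{cond} hold
in weight $w(\mu)+1$ by \eqref{wII}. Hence the elements
\begin{equation}\label{odd}
[\epsilon\, s^\mu]\ T(0)^{2-2g}\,\mathsf{E}_k(T)\in S_k
\end{equation}
vanish in $R^*(M_g)/I$. We will show that they span $S_k$.

Let $\phi$ be a functional which kills all the elements \eqref{odd}.
Let
$$U=T(z)\,T(-z)=\sum_{j\ge0}U_jz^{2j}.$$
Then $U_0=T(0)^2$ and $L_j=-\frac12[z^{2j}]\log U$. The passage from
the $L_j$ to the ratios $U_j/U_0$ is an invertible graded change of
variables. We can therefore write
\begin{equation}\label{UU}
T(0)^{2-2g}\,\phi\big(\mathsf{E}_k(T)\big)=
\sum_{n=1}^k U_0^{1-g-n}\,\Phi_n(U_1,\ldots,U_k),
\end{equation}
where $\Phi_n$ is a combination of monomials of degree $k$ with
exactly $n$ factors.

By the parities of $P$ and $Q$ and identity \eqref{wr},
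$$\frac{\partial U}{\partial\epsilon}\Big|_{\epsilon=0}
=A(z)B(-z)+A(-z)B(z)=-2 .$$
To first order in $\epsilon$, only $U_0$ varies. The coefficient of
$\epsilon$ in \eqref{UU} is thus the value at $T_s$ of
$$\Phi'=2\sum_{n=1}^k(g-1+n)\,\Phi_n .$$
Since $\Phi'$ is homogeneous of degree $k$, it corresponds by
\eqref{Phi} to a functional $\phi'$ on $S_k$. By assumption, $\phi'$
kills the basis of Proposition \ref{basis}, so $\Phi'=0$. The factors
$g-1+n$ are nonzero. Hence all the $\Phi_n$ vanish and $\phi=0$. \qed

\subsection{The limit of the method}\label{limit}
Theorem \ref{disk} uses only some of the relations of Lemma
\ref{both}. The others do not change the slope.

\begin{prop}
Fix $0<\delta<1$. If $g$ is sufficiently large and
$4k\le(1-\delta)g$, the relations of Lemma \ref{both}, with the odd
$\kappa$ classes set to zero, do not span $S_k$.
\end{prop}

\begin{proof}
There are no relations if $6k\le g$, so we may assume that $k$ is
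large. Write the series \eqref{TT} as $T=PA+QB$. Multiplication of $T$
by $\sqrt{P(-z)/P(z)}$ does not change the $L_j$. It preserves weights
and makes the coefficient of $A$ even in $z$. The relations are
therefore spanned by those for which all parts of $\sigma$ are
congruent to $0$, $1$, or $4$ mod $6$.

For a set of allowed parts of density $\alpha>0$ and greatest common
divisor $1$, the logarithm of the number of partitions of $n$ is
asymptotic to $\pi\sqrt{2\alpha n/3}$, see \cite{N}. Here
$\alpha=\frac12$ and $|\sigma|<6k-g\le(2-4\delta)k$. The logarithm of
the number of relations is then at most
$$(1+o(1))\,\pi\sqrt{(2-4\delta)k/3},$$
while $\log\dim S_k$ is asymptotic to $\pi\sqrt{2k/3}$.
\end{proof}

\section{Handlebody and Torelli groups}

\subsection{Proof of Theorem \ref{lag}}
The odd $\kappa$ classes vanish on a Lagrangian subgroup by a standard
argument, compare \cite{GT,Sa}. Let $V$ be the real vector bundle over
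$BG$ defined by the invariant Lagrangian subspace. Choose complex
structures on the fibers of the universal surface bundle. The
Hermitian intersection form is definite on $H^{0,1}$ and zero on
$V\otimes\com$. The projection to $H^{1,0}$ is therefore an
isomorphism
$$V\otimes\com\cong\mathbb{E}.$$
The odd Chern characters of a complexified real bundle vanish. By
\eqref{mum}, the ideal $I$ restricts to zero on $G$. Parts (i) and (ii)
now follow from Theorems \ref{disk} and \ref{closed} respectively. \qed

\subsection{Doubling}
Write $g=2h+r-1$ with $r\in\{1,2\}$, and assume $h\ge2$. Let $C$ be the
universal curve over the classifying space of the stack $M_{h,r}$,
with sections $x_1,\ldots,x_r$. On $M_{h,r}$ and $\Mbar_{h,r}$, the
$\kappa$ classes are defined using $\omega_\pi(x_1+\cdots+x_r)$.

Let $F$ be the real oriented blow-up of $C$ along the sections. The
fibers of $F$ have genus $h$ and $r$ boundary circles. After the
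corners are smoothed, $F\times[0,1]$ is a bundle of handlebodies of
genus $g$. Its boundary is the fiberwise double
$$D=F\cup\overline{F},$$
so $D$ has monodromy in $\Hb_g$.

\begin{lemma}\label{double}
We have $\kappa_{2k}(D)=2\kappa_{2k}\in H^{4k}(M_{h,r})$.
\end{lemma}

\begin{proof}
Along the boundary circles of $F$, the vertical tangent bundle of $D$
is trivialized by the direction of the circles. Its Euler class
therefore splits as $e_++e_-$, where the summands are the relative
Euler classes of the two halves and $e_+e_-=0$.

In a local coordinate $y$ at $x_i$, the direction of the circle
corresponds to the field $\sqrt{-1}\,y\,\partial_y$. This field gives
a canonical trivialization of $T_\pi(-x_1-\cdots-x_r)$ along $x_i$.
Hence $e_+$ is the pull-back of the first Chern class of that line
bundle, taken relative to the sections. The fiber integral of
$(-e_+)^{2k+1}$ is then $\kappa_{2k}$.

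On $\overline F$, both the Euler class and the fiber integral change
sign. Since $2k+1$ is odd, the second half also contributes
$\kappa_{2k}$.
\end{proof}

\subsection{Proof of Theorem \ref{nonzero}}
The hypothesis $4k\le g-2$ implies $2k\le h-1$. By Lemma \ref{double},
we need only show that $\kappa_{2k}\neq0$ in $H^*(M_{h,r})$. We use
Faber's method \cite{F}.

The class $\lambda_h\lambda_{h-1}$ vanishes on every boundary divisor
of $\Mbar_{h,r}$ except the rational tail divisor, which occurs only
for $r=2$. On the latter, $\psi_2$ vanishes. So
$$\gamma=\psi_r^{\,r-1}\lambda_h\lambda_{h-1}$$
pulls back to zero on the normalization of the boundary. A cohomology
class which vanishes on $M_{h,r}$ is pushed forward from this
normalization \cite[Corollaire 8.2.8]{D}, and hence pairs to zero with
$\gamma$. However,
\begin{equation}\label{int}
\int_{\Mbar_{h,r}}\kappa_{2k}\,\psi_1^{h-1-2k}\,\gamma=
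\int_{\Mbar_{h,r+1}}\psi_1^{h-1-2k}\,\psi_r^{\,r-1}\,
\psi_{r+1}^{2k+1}\,\lambda_h\lambda_{h-1}.
\end{equation}
For positive integers $a_1,\ldots,a_n$ with sum $h-2+n$, the
$\lambda_h\lambda_{h-1}$ formula \cite{GP,LX} is
$$\int_{\Mbar_{h,n}}\psi_1^{a_1}\cdots\psi_n^{a_n}\,
\lambda_h\lambda_{h-1}=
\frac{(2h+n-3)!\ |B_{2h}|}{2^{2h-1}\,(2h)!\ \prod_i(2a_i-1)!!}\ .$$
If $2k<h-1$, the formula shows directly that \eqref{int} is positive.
If $2k=h-1$, the string equation writes \eqref{int} as a sum of such
positive integrals, after one application for $r=1$ and at most two
for $r=2$. Hence $\kappa_{2k}\ne0$ on $M_{h,r}$. \qed

\begin{thebibliography}{99}

\bibitem{D} P. Deligne, {\em Th\'eorie de Hodge III},
Publ. Math. IH\'ES {\bf 44} (1974), 5--77.

\bibitem{F} C. Faber, {\em A non-vanishing result for the tautological
ring of $\mathcal{M}_g$}, arXiv:math/9711219.

\bibitem{GP} E. Getzler and R. Pandharipande, {\em Virasoro constraints
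and the Chern classes of the Hodge bundle},
Nuclear Phys. B {\bf 530} (1998), 701--714.

\bibitem{GT} J. Giansiracusa and U. Tillmann, {\em Vanishing of
universal characteristic classes for handlebody groups and boundary
bundles}, arXiv:0910.5367.

\bibitem{HW} A. Hatcher and N. Wahl, {\em Stabilization for mapping
class groups of 3-manifolds}, Duke Math. J. {\bf 155} (2010), 205--269.

\bibitem{I} E.-N. Ionel, {\em Relations in the tautological ring of
$\mathcal{M}_g$}, Duke Math. J. {\bf 129} (2005), 157--186.

\bibitem{LX} K. Liu and H. Xu, {\em A proof of the Faber intersection
number conjecture}, J. Differential Geom. {\bf 83} (2009), 313--335.

\bibitem{L} E. Looijenga, {\em On the tautological ring of
$\mathcal{M}_g$}, Invent. Math. {\bf 121} (1995), 411--419.

\bibitem{Mo1} S. Morita, {\em Characteristic classes of surface
bundles}, Invent. Math. {\bf 90} (1987), 551--577.

\bibitem{Mo2} S. Morita, {\em Generators for the tautological algebra
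of the moduli space of curves}, Topology {\bf 42} (2003), 787--819.

\bibitem{Mu} D. Mumford, {\em Towards an enumerative geometry of the
moduli space of curves}, in Arithmetic and geometry II,
Birkh\"auser, 1983, 271--328.

\bibitem{N} M. Nathanson, {\em Asymptotic density and the asymptotics
of partition functions}, Acta Math. Hungar. {\bf 87} (2000), 179--195.

\bibitem{PP} R. Pandharipande and A. Pixton, {\em Relations in the
tautological ring of the moduli space of curves},
Pure Appl. Math. Q. {\bf 17} (2021), 717--771.

\bibitem{PPZ} R. Pandharipande, A. Pixton, and D. Zvonkine,
{\em Tautological relations via $r$-spin structures},
J. Algebraic Geom. {\bf 28} (2019), 439--496.

\bibitem{Sa} T. Sakasai, {\em Lagrangian mapping class groups from a
group homological point of view},
Algebr. Geom. Topol. {\bf 12} (2012), 267--291.

\bibitem{St} T. J. Stieltjes, {\em Recherches sur les fractions
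continues}, Ann. Fac. Sci. Toulouse {\bf 8} (1894), J1--J122.

\end{thebibliography}

\end{document}
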